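\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\uom}{\underline\omega}
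\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title{Long-time existence of the hypersymplectic flow\\ with bounded Sobolev constants and critical energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the curvature of a hypersymplectic flow on a closed four-manifold stays bounded as long as the Sobolev constants and the scale-invariant energy $\int|dQ|^4$ of the Gram matrix stay bounded. No smallness and no pointwise bound on the torsion is assumed. Under these two bounds the flow has no finite-time singularity, and an immortal flow converges exponentially to a hyperk\"ahler structure. The energy bound may be replaced by an $L^2$ bound on the trace-free Ricci curvature.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

In \cite{FY} Fine and Yao introduced the hypersymplectic flow, which is designed to deform a triple of symplectic forms on a four-manifold to the K\"ahler forms of a hyperk\"ahler metric. It is a dimensional reduction of Bryant's Laplacian flow of closed $G_2$-structures \cite{Bryant}. This paper concerns the regularity of the flow under bounds that do not improve when a singularity is magnified.

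Let $X$ be a closed connected oriented four-manifold. A \emph{hypersymplectic structure} is a triple $\uom=(\omega_1,\omega_2,\omega_3)$ of closed two-forms for which the matrix $(\omega_i\wedge\omega_j)$ is everywhere positive definite. It determines a volume form $\mu$ and a \emph{Gram matrix} $Q$ by
\[
 \omega_i\wedge\omega_j=2Q_{ij}\,\mu,\qquad \det Q=1 .
\]
There is a unique metric $g$ with volume form $\mu$ for which the $\omega_i$ are self-dual. If $Q$ is constant, then $g$ is hyperk\"ahler. The hypersymplectic flow is
\begin{equation}\label{eq:flow}
 \p_t\uom=d\underline\tau,\qquad \underline\tau=Q\,d^*(Q^{-1}\uom).
\end{equation}
The one-forms $\tau_i$ make up the \emph{torsion}. Put $|dQ|_Q^2=g^{\alpha\beta}\tr(Q^{-1}\p_\alpha Q\,Q^{-1}\p_\beta Q)$. The integral
\[
 \int_X|dQ|_Q^4\,\mu
\]
is unchanged when $\uom$ is multiplied by a positive constant, and we call it the \emph{critical energy}.

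Donaldson \cite{Donaldson} asked whether every closed hypersymplectic four-manifold is hyperk\"ahler. A positive answer is given in the recent preprint \cite{OpenAI}, which we do not use. That result does not describe the behaviour of \eqref{eq:flow}. The hope expressed in \cite{FY,FYreport} can be stated as follows.

\begin{conjecture}\label{conj}
On a closed four-manifold, the hypersymplectic flow exists for all time and converges, modulo diffeomorphisms, to a structure with constant Gram matrix.
\end{conjecture}

Short-time existence follows from the work of Bryant and Xu \cite{BX}. The conjecture has been verified for classes of $T^3$-invariant structures on $T^4$ by Huang, Wang and Yao \cite{HWY} and by Fine, He and Yao \cite{FHY}, and for structures coming from K\"ahler metrics by Picard and Suan \cite{PS}.

For general initial data, the available results are mostly extension criteria. Lotay and Wei \cite{LW} showed that the Laplacian flow continues while the curvature and the derivative of the torsion are bounded. Fine and Yao \cite{FY} proved that a pointwise bound on the torsion is enough for the hypersymplectic flow, using the non-collapsing theorem of Chen \cite{Chen}. In \cite{FYreport} they obtained a further criterion involving an integral of the torsion, long-time existence when $Q$ is initially close to the identity, and convergence under additional geometric bounds. For the general Laplacian flow, He and Yan \cite{HY} have studied pseudolocality, and Li, Li and Zheng \cite{LLZ} have given integral criteria for a component of the Weyl tensor, assuming that the torsion is bounded.

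When the torsion is bounded, it scales away at a singularity, and every blow-up limit is automatically a static hyperk\"ahler manifold. A bound on the critical energy has no such effect. The torsion survives the rescaling, and the limit is a time-dependent solution about which little is known in advance. The same difficulty arises for solutions of the Navier--Stokes equations that are bounded in $L^3$ \cite{ESS}. To our knowledge, this endpoint has not been treated for \eqref{eq:flow}. Let $C_S(g)$ be the Sobolev constant of Definition~\ref{def:Sobolev}. We prove the following.

\begin{theorem}\label{thm:main}
Let $\uom(t)$, $0\le t<T\le\infty$, be a hypersymplectic flow on a closed connected four-manifold $X$. Suppose
\begin{equation}\label{eq:hyp}
 \sup_{0\le t<T}C_S(g(t))<\infty,\qquad
 \sup_{0\le t<T}\int_X|dQ|_Q^4\,\mu<\infty .
\end{equation}
Then $|\Rm|$ and $|dQ|_Q$ are bounded on $X\times[0,T)$. If $T<\infty$, the flow continues smoothly beyond $T$. If $T=\infty$, it converges exponentially fast in every $C^k$ norm to a cohomologous hypersymplectic structure with constant Gram matrix.
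\end{theorem}

The second bound can be obtained from the metric alone. Write $\Ric^\circ$ for the trace-free Ricci tensor of $g$.

\begin{corollary}\label{cor:Ricci}
The conclusions of Theorem~\ref{thm:main} hold if
\[
 \sup_{0\le t<T}C_S(g(t))<\infty,\qquad
 \sup_{0\le t<T}\int_X|\Ric^\circ|^2\,\mu<\infty .
\]
\end{corollary}

\begin{remark}
These results do not settle Conjecture~\ref{conj}, because the bounds \eqref{eq:hyp} are assumed and not derived from the initial data. Both bounds hold along any flow that converges smoothly modulo diffeomorphisms. Theorem~\ref{thm:main} therefore shows that the whole conjecture, including convergence, is equivalent to these two a priori estimates.
\end{remark}

The proof has three ingredients: a bound of order zero, a Liouville theorem on the blow-up limit, and an obstruction coming from the way the limit sits inside $X$. Li, Wang and Zheng \cite{LWZ} use this scheme for the Calabi flow, where the limit is static. Here the bound of order zero is a maximum principle for $Q$, which also provides a family of strict subsolutions of the heat equation. The obstruction comes from the theorem of Bauer \cite{Bauer} and Li \cite{Li} that $b^+\le3$. It forces the limiting forms to be exact, as in \cite{FY}. We show that it also forces the limit to have only one end, since a second end would produce six independent positive classes on $X$ or on a double cover.

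To obtain a Liouville theorem we choose the blow-up times so that as much energy as possible is left behind at larger scales. No further energy can then be lost, and we arrive at a limit which either is of Type~I or has a bounded curvature scale. This step adapts the minimal counterexample method of Kenig and Merle \cite{KM} and the sorting of scale functions by Killip, Tao and Visan \cite{KTV}. A Type~I limit is handled by barriers. In the other case we prove that $dQ$ lies in $L^{15/4}$. As there is only one end, $Q$ tends to a single matrix at infinity, and the subsolutions show that $Q$ is constant. In both cases the limit is hyperk\"ahler with exact K\"ahler forms, hence flat, which is impossible.

Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:estimates} contains the estimate for $Q$, the topological obstruction, the Liouville theorems and the curvature bound. Theorem~\ref{thm:main} and Corollary~\ref{cor:Ricci} are deduced in Section~\ref{sec:proofs}.

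\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Integrals and $L^q$ norms are taken with respect to $\mu$ at the time in question. We write $\Box=\p_t-\Delta$, where $\Delta=\operatorname{div}\nabla$, and
\[
 e=|dQ|_Q^2,\qquad \cT=Q^{ij}\langle\tau_i,\tau_j\rangle ,
\]
where $(Q^{ij})=Q^{-1}$. A constant matrix $B\in SL(3,\R)$ acts by $\uom\mapsto B\uom$ and $Q\mapsto BQB^{T}$. This action preserves $g$, $e$, $\cT$ and the flow equation.

\begin{definition}[Sobolev constant]\label{def:Sobolev}
The number $C_S(g)$ is the smallest constant such that
\[
 \|f\|_4^2\le C_S(g)\bigl(\|\nabla f\|_2^2+\|f\|_2^2\bigr)\qquad\text{for all }f\in C^\infty(X).
\]
\end{definition}

An upper bound for $C_S(g)$ gives $\Vol B(x,R)\ge v_0R^4$ for $R\le1$, with $v_0>0$ depending only on that bound \cite[Lemma~2.2]{Hebey}.

Consider a point at which $Q=\operatorname{diag}(q_1,q_2,q_3)$. At this point define one-forms and endomorphisms of $T^*X$ by
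\[
 A_{ij}=(q_iq_j)^{-1/2}dQ_{ij},\qquad \sigma_i=q_i^{-1/2}\tau_i,\qquad
 J_i\xi=q_i^{-1/2}\iota_{\xi^\sharp}\omega_i .
\]
The $J_i$ are anticommuting isometries with $J_i^2=-1$. Moreover $e=\sum_{i,j}|A_{ij}|^2$ and $\cT=\sum_i|\sigma_i|^2$.

\begin{lemma}\label{lem:algebra}
For each $i$ we have $\sigma_i=\sum_jJ_jA_{ij}$ and
\begin{equation}\label{eq:algebra}
 |\sigma_i|^2-\tfrac13\cT\le\tfrac12|\sigma_i|^2,\qquad \cT\le3e .
\end{equation}
\end{lemma}

\begin{proof}
The $\omega_k$ are closed and self-dual, hence coclosed. Thus
$\tau_i=-Q_{ij}\,\iota_{\nabla Q^{jk}}\omega_k=Q^{jk}\,\iota_{\nabla Q_{ij}}\omega_k$.
This is the formula for $\sigma_i$, and it gives $\cT\le3e$. Since $A$ is symmetric and $\det Q=1$, we have $\sum_iJ_i\sigma_i=-\sum_iA_{ii}=0$. Therefore $|\sigma_i|^2\le2\sum_{j\ne i}|\sigma_j|^2$, that is, $\cT\ge\frac32|\sigma_i|^2$.
\end{proof}

\subsection{Evolution equations, curvature and topology}

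We use the following formulae from \cite[Sections~3 and~4]{FY}; see also \cite[Section~3]{FYreport}. Along the flow,
\begin{equation}\label{eq:Q}
 \Box Q_{ij}=-Q^{kl}\langle dQ_{ik},dQ_{lj}\rangle+\langle\tau_i,\tau_j\rangle-\tfrac13\cT Q_{ij},
 \qquad \p_t\mu=\tfrac13\cT\mu .
\end{equation}
Let $\hat\nabla dQ$ be the Hessian of $Q$ as a map into the symmetric space of positive definite matrices. With $C$ depending only on an upper bound for $\tr Q$,
\begin{equation}\label{eq:e}
 \Box e\le-|\hat\nabla dQ|^2+Ce^2,\qquad |\p_tg+2\Ric|\le Ce,\qquad
 C^{-1}e\le|\nabla\uom|^2\le Ce .
\end{equation}
Write $\nabla\omega_i=a_{ij}\otimes\omega_j$, so that $|a|\le C\sqrt e$. In dimension four the Ricci tensor is a linear function of the curvature of $\Lambda^+$, and in the frame $\uom$ this curvature is $da-a\wedge a$. Hence there is a three-tensor $S$, linear in $a$ with coefficients algebraic in $\uom$, such that
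\begin{equation}\label{eq:Ric-div}
 |S|\le C\sqrt e,\qquad |\Ric_{\alpha\beta}-\nabla^\gamma S_{\gamma\alpha\beta}|\le Ce .
\end{equation}

The three-form $dy^{123}-\sum_idy^i\wedge\omega_i$ on $X\times T^3$ solves the Laplacian flow. Let $\mathbf{Rm}$ and $\mathbf T$ be its curvature and torsion, and set
\[
 \Lambda=\bigl(|\mathbf{Rm}|^2+|\boldsymbol\nabla\mathbf T|^2\bigr)^{1/2},\qquad
 K(t)=1+\max_X\Lambda(\cdot,t).
\]
By \cite[Section~3.2]{FY}, we have $e\le C\Lambda$ and $|\nabla^m\Rm|\le|\boldsymbol\nabla^m\mathbf{Rm}|$. If $Q$ is constant and $g$ is flat, then $\Lambda=0$. Lotay and Wei \cite[Sections~4 and~5]{LW} proved the following.
\begin{enumerate}
\item[(L1)] The function $K$ satisfies $K'\le CK^2$ in the sense of forward difference quotients.
\item[(L2)] If $\Lambda\le\lambda$ on $X\times[t-\lambda^{-1},t]$, then $|\boldsymbol\nabla^m\mathbf{Rm}|\le C_m\lambda^{1+m/2}$ at time $t$.
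\item[(L3)] If $T<\infty$ and $K$ is bounded on $[0,T)$, then the flow continues beyond $T$.
\end{enumerate}

A closed connected symplectic four-manifold with $c_1=0$ has $b^+\le3$ \cite{Bauer,Li}. A hypersymplectic structure has $c_1=0$. Consequently,
\begin{equation}\label{eq:bplus}
 b^+(Z)=3\quad\text{for every closed connected hypersymplectic four-manifold }Z,
\end{equation}
and the classes $[\omega_i]$ span a maximal positive subspace of $H^2(Z;\R)$.

\section{Estimates}\label{sec:estimates}

\subsection{An estimate for the Gram matrix}

This subsection does not use \eqref{eq:hyp}. For the $T^3$-invariant flows studied in \cite{FHY}, a bound for $Q$ is given in Proposition~3.1 of that paper.

\begin{lemma}\label{lem:C0}
For every $v\in\R^3$, the function $t\mapsto\max_XQ(v,v)$ is nonincreasing. In particular, $Q$ takes values in a fixed compact set $\cK$ of positive definite matrices of determinant one.
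\end{lemma}

\begin{proof}
Consider a spatial maximum of $Q(v,v)$. Using the action of $SL(3,\R)$, we may assume that $Q=I$ at this point and that $v$ is a multiple of the first basis vector. Then $A_{11}=0$, so $\sigma_1=J_2A_{12}+J_3A_{13}$. By \eqref{eq:Q} and \eqref{eq:algebra},
\[
 \Box Q_{11}\le-|A_{12}|^2-|A_{13}|^2+\tfrac12|\sigma_1|^2\le0 .
\]
The maximum principle gives the first assertion. The second follows because $\det Q=1$.
\end{proof}

We enlarge $\cK$ so that it contains $I$.

\begin{proposition}\label{prop:subsolution}
There are an integer $p\ge2$ and constants $c_0,C>0$ such that, for every $P\in\cK$, the function $F_P=\tr\bigl((P^{-1}Q)^p\bigr)-3$ satisfies
\begin{equation}\label{eq:F}
 C^{-1}|Q-P|^2\le F_P\le C|Q-P|^2,\qquad \Box F_P\le-c_0e .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\kappa\ge1$ which bounds the ratio of any two eigenvalues of $P^{-1}Q$ for $P,Q\in\cK$, and an integer $p\ge\kappa+1$. After acting by $P^{-1/2}$ and a rotation, we may assume that $P=I$ and that $Q$ is diagonal at the point considered. Since $\sum_i\log q_i=0$, we have $F_I=\sum_i(q_i^p-1-p\log q_i)$. This gives the two-sided bound.

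By \eqref{eq:Q} and the chain rule,
\[
 \frac1p\Box\tr Q^p=\sum_iq_i^p\bigl(|\sigma_i|^2-\tfrac13\cT\bigr)
 -\sum_{i,j}\Bigl(\sum_{m=1}^pq_i^mq_j^{p-m}\Bigr)|A_{ij}|^2 .
\]
Here the terms with $m<p$ come from the Hessian of $\tr Q^p$, and those with $m=p$ from the first term of \eqref{eq:Q}. The inner sum equals $pq_i^p$ if $j=i$, and it is at least $(1+\kappa^{-1})q_i^p$ if $j\ne i$. On the other hand, Lemma~\ref{lem:algebra} gives
\[
 |\sigma_i|^2-\tfrac13\cT\le\tfrac12\Bigl(\sum_j|A_{ij}|\Bigr)^2
 \le\bigl(\kappa+\tfrac12\bigr)|A_{ii}|^2+\Bigl(1+\frac1{2\kappa}\Bigr)\sum_{j\ne i}|A_{ij}|^2 .
\]
Hence $\Box\tr Q^p\le-\frac p{2\kappa}\sum_{i,j}q_i^p|A_{ij}|^2\le-c_0e$.
\end{proof}

\subsection{Blow-up limits}\label{sec:limits}

For the rest of Section~\ref{sec:estimates} we assume \eqref{eq:hyp}, and we denote the two suprema by $C_S$ and $E$. We measure the curvature scale by
\[
 \rho(t)=\min_{0\le s\le t}\bigl(K(s)^{-1}+t-s\bigr).
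\]
Thus $K\le1/\rho$. A time $t$ is \emph{active} if $K(t)=1/\rho(t)$.

\begin{lemma}\label{lem:rho}
Let $0\le s\le t<T$.
\begin{enumerate}
\item We have $-C(t-s)\le\rho(t)-\rho(s)\le t-s$.
\item There is an active time $t'\le t$ with $\rho(t)=\rho(t')+t-t'$. If $\rho(t)<\rho(s)$, then $t'>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (1) is immediate. For $s'\in[s,t]$, (L1) gives $K(s')^{-1}\ge\rho(s)-C(t-s)$, and the lower bound follows. Let $t'$ attain the minimum defining $\rho(t)$. Then $\rho(t')\ge\rho(t)-(t-t')=K(t')^{-1}$, so $t'$ is active. If $t'\le s$, then $\rho(s)\le\rho(t')+s-t'\le\rho(t)$.
\end{proof}

Suppose that $\rho_j=\rho(t_j)\to0$. Then $t_j\to T$. After passing to a subsequence, the functions $\rho_j^{-1}\rho(t_j+\rho_jt)$ converge locally uniformly to a Lipschitz function
\[
 r:(-\infty,0]\to[0,\infty),\qquad r(0)=1,
\]
which we call the \emph{profile} of the sequence. Let $(-a,0]$, with $0<a\le\infty$, be the largest interval ending at $0$ on which $r>0$. If $a<\infty$, then $r(t)\le t+a$ on this interval.

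We have $K\le2/\rho(t)$ on $[t-\rho(t)/2,t]$. Hence (L2) bounds all derivatives of the curvature at the length scale $\rho(t)^{1/2}$, whenever $\rho(t)\le t$. The forms $\omega_i$ are bounded and harmonic, so their derivatives are bounded at the same scale. Volumes of small balls are bounded below. Thus, for any points $x_j$, a subsequence of the rescaled flows
\[
 \uom^j(t)=\rho_j^{-1}\uom(t_j+\rho_jt)
\]
converges smoothly in the pointed Cheeger--Gromov sense. The limit is a hypersymplectic flow on $M\times(-a,0]$, where $M$ is connected, has a base point $x_0$, and is complete at each time. We call it a \emph{blow-up limit}, and we write $\Phi_j$ for the convergence embeddings. On the limit, $Q$ takes values in $\cK$, the pointwise relations \eqref{eq:algebra}--\eqref{eq:Ric-div} and \eqref{eq:F} hold, and
\begin{gather}
 |\nabla^m\Rm|\le C_mr^{-1-m/2},\qquad |\nabla^m\uom|\le C_mr^{-m/2},\label{eq:B1}\\
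 \|f\|_4^2\le C_S\|\nabla f\|_2^2,\qquad \Vol B(x,R)\ge v_0R^4,\qquad \int_Me^2\le E .\label{eq:B2}
\end{gather}
Here $f$ is any compactly supported Lipschitz function and $R>0$ is arbitrary. On compact time intervals the limit has bounded geometry. We may therefore apply the maximum principle to bounded functions, and justify integrations by parts with distance cutoffs.

\subsection{The topological obstruction}

Part (1) of the next proposition follows the argument with periods in \cite{FY}.

\begin{proposition}\label{prop:topology}
Let $(M,\uom)$ be a time slice of a blow-up limit.
\begin{enumerate}
\item The forms $\omega_i$ are exact. If $Q$ is constant, then $g$ is flat.
\item There is no smooth domain $\Omega\subset M$ with compact boundary such that $\Omega$ and $M\setminus\Omega$ both have infinite volume.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The periods vanish.}
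Let $z\in H_2(M;\Z)$ and $z_j=(\Phi_j)_*z$. For large $j$ we have $z_j\cdot z_j=z\cdot z$. The classes $[\omega_i]\in H^2(X;\R)$ of the original flow do not depend on time, and their values on $z_j$ are $O(\rho_j)$. By \eqref{eq:bplus}, the intersection form is negative definite on the orthogonal complement of these classes. Hence the images of the $z_j$ in $H_2(X;\R)$ are bounded. They lie in a lattice, so they take finitely many values. It follows that
\begin{equation}\label{eq:periods}
 \langle[\Phi_j^*\omega_i^j],z\rangle=0\qquad\text{for all large }j .
\end{equation}
Passing to the limit, we see that the $\omega_i$ are exact on $M$.

If $Q$ is constant, then $M$ is hyperk\"ahler with Euclidean volume growth. Its curvature is square integrable by Cheeger and Naber \cite{CN}, so it is ALE by Bando, Kasue and Nakajima \cite{BKN}. By Kronheimer's classification \cite{Kronheimer}, a nonflat hyperk\"ahler ALE four-manifold contains a two-sphere on which one of the K\"ahler forms has nonzero integral. This proves (1).

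\textbf{Step 2: Divide a closed manifold into two large pieces.}
Suppose that $\Omega$ is as in (2). Let $Y=\p\Omega$, and let $N\cong Y\times[-1,1]$ be a collar. We construct a closed connected manifold $Z_j$ covering $X$ with degree at most two. It will be the union of two domains $W_j^+$ and $W_j^-$ whose common boundary is the preimage of $\Phi_j(Y)$, and whose volumes in the rescaled metric tend to infinity.

If $\Phi_j(Y)$ is nonzero in $H_3(X;\Z/2)$, cut $X$ along it and glue two copies crosswise. This gives a connected double cover $Z_j$. The two copies are $W_j^\pm$, and each has the volume of $(X,\uom^j)$.

Otherwise $\Phi_j(Y)$ is the common boundary of two complementary domains $W_j^\pm$ in $Z_j=X$. Fix a connected open set $D\Subset M$ containing $N$. For large $j$, the characteristic functions of $\Omega$ and of $\Phi_j^{-1}(W_j^+)$ jump across the same hypersurface in $D$, so their sum is constant modulo two on $D\setminus Y$. Thus $\Phi_j(D\cap\Omega)$ and $\Phi_j(D\setminus\Omega)$ lie in different domains $W_j^\pm$. Since $D$ is arbitrary, both volumes tend to infinity.

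\textbf{Step 3: Construct six positive classes.}
The group $H_2(N;\Z)$ is finitely generated, so \eqref{eq:periods} shows that $\Phi_j^*\omega_i^j$ is exact on $N$ for large $j$. By Hodge theory on $Y$ and integration along the collar, it has a primitive which is bounded independently of $j$. Lift everything to $Z_j$. Let $N_j$ be the preimage of the collar, and write $\omega_i^j=d\alpha_i$ on $N_j$. Choose a smooth function $\chi:Z_j\to[0,1]$, with gradient bounded independently of $j$ and supported in the interior of $N_j$, which equals $1$ on $W_j^+\setminus N_j$ and $0$ on $W_j^-\setminus N_j$. The forms
\[
 \eta_i^+=\chi\,\omega_i^j+d\chi\wedge\alpha_i,\qquad \eta_i^-=\omega_i^j-\eta_i^+
\]
are closed. For $v^\pm\in\R^3$, put $\eta=\sum_i(v_i^+\eta_i^++v_i^-\eta_i^-)$. Since $Q\in\cK$,
\[
 \int_{Z_j}\eta\wedge\eta\ge\sum_\pm\bigl(c\Vol(W_j^\pm\setminus N_j)-C\bigr)|v^\pm|^2,
\]
with $c,C>0$ independent of $j$. For large $j$ this is positive unless $v^+=v^-=0$. Hence $b^+(Z_j)\ge6$. As $Z_j$ is hypersymplectic, this contradicts \eqref{eq:bplus}.
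\end{proof}

\subsection{The Gram matrix at infinity}

No Poincar\'e inequality is available on a blow-up limit. We replace it by a finiteness statement for harmonic one-forms, in the manner of Carron \cite{Carron}.

\begin{proposition}\label{prop:infinity}
Let $(M,\uom)$ be a time slice of a blow-up limit, and suppose $dQ\in L^{15/4}$. Then $Q$ converges at infinity to a matrix $P\in\cK$, and
\[
 \|Q-P\|_{60}\le C\|dQ\|_{15/4},
\]
where $C$ depends only on $C_S$.
\end{proposition}

\begin{proof}
Note that $\frac{28}{60}+\frac{8}{15}=1$. For a compactly supported Lipschitz function $f$ and a one-form $\xi$, the Sobolev and H\"older inequalities give
\begin{equation}\label{eq:S60}
 \|f\|_{60}^{30}\le C\int f^{28}|df|^2,\qquad
 \int f^{28}|\xi|^2\le\|f\|_{60}^{28}\,\|\xi\|_{15/4}^2 .
\end{equation}

\textbf{Step 1: A finite-dimensional space of harmonic forms.}
Let $\cH$ be the space of forms $\xi=dh\in L^{60}$ with $\Delta h=0$. Bochner's formula gives
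\[
 \tfrac1{60}\Delta|\xi|^{60}\ge|\xi|^{58}\bigl(|\nabla\xi|^2+\Ric(\xi,\xi)\bigr).
\]
Multiply by $\chi^2$, where $\chi\ge0$ has compact support, and integrate. Using \eqref{eq:Ric-div}, integrate by parts in the Ricci term as well as on the left. We obtain
\[
 \int\chi^2|\xi|^{58}|\nabla\xi|^2
 \le C\int\bigl(|\nabla\chi|+\sqrt e\,\chi\bigr)\chi|\xi|^{59}|\nabla\xi|
 +C\int\bigl(|\nabla\chi|^2+e\chi^2\bigr)|\xi|^{60}.
\]
By Young's inequality and \eqref{eq:B2},
\[
 \bigl\|\chi|\xi|^{30}\bigr\|_4^2\le C\int|\nabla\chi|^2|\xi|^{60}
 +C\|e\|_{L^2(\operatorname{supp}\chi)}\bigl\|\chi|\xi|^{30}\bigr\|_4^2 .
\]
Since $e\in L^2$, there is a ball $B_R=B(x_0,R)$ such that the last term can be absorbed whenever $\chi$ vanishes on $B_R$. As $\xi\in L^{60}$, we may remove the cutoff at infinity, and we find
\[
 \|\xi\|_{L^{120}(M\setminus B_{R+1})}\le C\|\xi\|_{L^{60}(B_{R+1})}.
\]
So $\|\cdot\|_{L^{60}(B_{R+1})}$ is a norm on $\cH$, and it controls the $L^{60}$ norm on $B_{R+2}$. By interior elliptic estimates its unit ball is precompact. Hence $\dim\cH<\infty$.

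\textbf{Step 2: Harmonic replacement.}
Let $u$ be a bounded smooth function with $du\in L^{15/4}\cap L^\infty$. On a smooth bounded domain $D$, let $h_D$ be the harmonic function with the boundary values of $u$, and put $f=u-h_D$. Testing $\Delta h_D=0$ with $f^{29}$ gives
\[
 \int_D f^{28}|df|^2=\int_D f^{28}\langle df,du\rangle,\qquad\text{so}\qquad
 \int_D f^{28}|df|^2\le\int_D f^{28}|du|^2 .
\]
By \eqref{eq:S60}, $\|f\|_{60}\le C\|du\|_{15/4}$. Exhausting $M$, we obtain a bounded harmonic function $h$ with $u-h\in L^{60}$. On balls $B=B(x,\eps)$ of a fixed small radius, bounded geometry gives
\[
 |dh|(x)\le C\inf_{\lambda\in\R}\|h-\lambda\|_{L^{60}(B)}\le C\bigl(\|u-h\|_{L^{60}(B)}+\|du\|_{L^{60}(B)}\bigr).
\]
Raising this to the power $60$ and integrating in $x$ shows that $dh\in\cH$.

\textbf{Step 3: There is only one limiting value.}
Let $u$ now be an entry of $Q$. Let $\Sigma$ be the set of $\lambda\in\R$ such that $\{|u-\lambda|<\eps\}$ has infinite volume for every $\eps>0$. It is nonempty because $u$ is bounded and $M$ has infinite volume.

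Given distinct $\lambda_1,\dots,\lambda_n\in\Sigma$, choose smooth functions $\theta_k$ equal to $\delta_{kl}$ near $\lambda_l$. No nontrivial linear combination of the $\theta_k(u)$ lies in $L^{60}$. Their harmonic replacements are therefore linearly independent, so $n\le1+\dim\cH$. Thus $\Sigma$ is finite.

If a compact set $I\subset\R$ is disjoint from $\Sigma$, then the preimage of a neighbourhood of $I$ has finite volume. Since $u$ is Lipschitz, this preimage contains a ball of fixed radius about each point of $u^{-1}(I)$. By \eqref{eq:B2}, $u^{-1}(I)$ is compact.

If $\Sigma$ contained two points, we could choose a regular value $\lambda\notin\Sigma$ between them. The domain $\{u\ge\lambda\}$ would then contradict Proposition~\ref{prop:topology}(2). So $\Sigma$ is a single point $\lambda$, and $u\to\lambda$ at infinity. Finally, apply \eqref{eq:S60} to $f=(|u-\lambda|-\eps)_+$ and $\xi=df$, and let $\eps\to0$.
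\end{proof}

\subsection{Two Liouville theorems}

\begin{definition}
A blow-up limit is \emph{tight} if
\begin{equation}\label{eq:tight}
 \lim_{\delta\to0}\ \sup_{-a<t\le0}\int_M\min\{e,\delta/r(t)\}^2=0 .
\end{equation}
\end{definition}

This condition says that little energy is carried by values of $e$ far below $1/r(t)$. It does not restrict the position of the energy.

\begin{proposition}\label{prop:LiouvilleA}
If a blow-up limit is tight and $r$ is bounded on $(-a,0]$, then $Q$ is constant.
\end{proposition}

\begin{proof}
Recall that the bound on $r$ is automatic when $a<\infty$.

\textbf{Step 1: A linear inequality with a small potential.}
Since $|\nabla e|^2\le4e|\hat\nabla dQ|^2$, \eqref{eq:e} gives, for $\eps>0$,
\[
 \Box(e+\eps)^{3/4}=\tfrac34(e+\eps)^{-1/4}\Bigl(\Box e+\frac{|\nabla e|^2}{4(e+\eps)}\Bigr)\le Ce^{7/4}.
\]
Put $w=e^{3/4}$. Letting $\eps\to0$ and using $\cT\le3e$, we obtain, in the weak sense,
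\begin{equation}\label{eq:w}
 \Box w+\tfrac13\cT w\le C_1ew=Vw+f,\qquad
 V=C_1\min\{e,\delta/r\},\quad f=C_1(e-\delta/r)_+w .
\end{equation}
By \eqref{eq:tight}, we can fix $\delta>0$ so that $qC_S\|V\|_2\le2(q-1)/q$ at all times and for all $q\in[\frac{20}{19},3]$.

Let $U(t,s)$ be the solution operator of $\Box u+\frac13\cT u=Vu$ on bounded functions. It preserves positivity. The term $\frac13\cT u$ compensates for the growth of $\mu$ in \eqref{eq:Q}. Indeed, for a nonnegative solution and $q$ in the above range,
\[
 \frac d{dt}\int u^q\le-\frac{4(q-1)}q\int|\nabla u^{q/2}|^2+q\int Vu^q\le-c\|u\|_{2q}^q .
\]
Thus these $L^q$ norms are nonincreasing. We now use Nash's argument: interpolate $\|u\|_q$ between $\|u\|_{q_0}$ and $\|u\|_{2q}$, and integrate the resulting differential inequality. This gives
\begin{equation}\label{eq:U}
 \|U(t,s)u\|_q\le C(t-s)^{-2(1/q_0-1/q)}\|u\|_{q_0},\qquad \tfrac{20}{19}\le q_0\le q\le3 .
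\end{equation}
By \eqref{eq:w} and the maximum principle, for $-a<s_0<t\le0$,
\begin{equation}\label{eq:Duhamel}
 w(t)\le U(t,s_0)w(s_0)+\int_{-a}^tU(t,s)f(s)\,ds .
\end{equation}

\textbf{Step 2: The initial term disappears.}
We claim that $U(t,s_0)w(s_0)\to0$ in $L^1_{\rm loc}$ as $s_0\to-a$. We have $\|w(s_0)\|_{8/3}\le E^{3/8}$. If $a=\infty$, the claim follows from \eqref{eq:U} with $(q_0,q)=(\frac83,3)$.

If $a<\infty$, let $\delta'>0$ and $k=\delta'/r(s_0)$, and write
\[
 w(s_0)\le\min\{e,k\}^{3/4}+w\,\mathbf 1_{\{e>k\}} .
\]
By \eqref{eq:tight}, the $L^{8/3}$ norm of the first term tends to zero with $\delta'$, uniformly in $s_0$. The second term is at most $Cr(s_0)^{-3/4}$, and it vanishes outside a set of volume at most $E/k^2$. Its $L^{5/2}$ norm is therefore at most $C(\delta')r(s_0)^{1/20}$, which tends to zero as $s_0\to-a$. Since $U$ does not increase either norm, the claim follows.

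\textbf{Step 3: Integrability below the critical exponent.}
We have $0\le f\le Cr^{-7/4}$, and $f$ vanishes outside a set of volume at most $Er^2/\delta^2$. Hence
\[
 \|f\|_{5/2}\le Cr^{-19/20},\qquad \|f\|_{20/19}\le Cr^{3/20}.
\]
By \eqref{eq:U} and the upper bound for $r$,
\begin{align*}
 \|U(t,s)f(s)\|_{5/2}
 &\le C\min\bigl\{r(s)^{-19/20},\ r(s)^{3/20}(t-s)^{-11/10}\bigr\}\\
 &\le C\min\bigl\{(t-s)^{-19/20},\ (t-s)^{-11/10}\bigr\}.
\end{align*}
The first entry in the last line is obtained by treating the cases $r(s)\ge t-s$ and $r(s)\le t-s$ separately. The last expression is integrable over $s\in(-\infty,t)$. Thus \eqref{eq:Duhamel} and Step~2 show that $\|w(t)\|_{5/2}$ is bounded on $(-a,0]$, and that it is $O((t+a)^{1/20})$ if $a<\infty$. Equivalently, $\|dQ\|_{15/4}$ is bounded, and it tends to zero as $t\to-a$ if $a<\infty$.

\textbf{Step 4: Conclusion.}
By Proposition~\ref{prop:infinity}, $Q(\cdot,t)$ has a limit $P(t)$ at infinity. By \eqref{eq:B1} and interpolation, $\nabla Q$ and $\nabla^2Q$ tend to zero at infinity, and hence so does $\p_tQ$. As $\p_tQ$ is bounded on compact time intervals, dominated convergence shows that $P$ is independent of $t$.

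Let $u=F_P$. This function is bounded, and $\|u\|_{30}\le C\|dQ\|_{15/4}^2$. For every $q\ge30$ with $qc_0\ge\sup u$, \eqref{eq:F} and \eqref{eq:B2} give
\begin{equation}\label{eq:uq}
 \frac d{dt}\int u^q\le-\frac{4(q-1)}q\int|\nabla u^{q/2}|^2+\int(u-qc_0)\,e\,u^{q-1}
 \le-c\|u\|_{2q}^q .
\end{equation}
If $a<\infty$, then $\int u^q\to0$ as $t\to-a$, so $u\equiv0$. If $a=\infty$, then $\int u^q$ is bounded, so $\int_{-\infty}^0\|u\|_{2q}^q\,dt<\infty$. But $\|u\|_{2q}$ is nonincreasing, by \eqref{eq:uq} with $2q$ in place of $q$. Again $u\equiv0$, that is, $Q\equiv P$.
\end{proof}

\begin{proposition}\label{prop:LiouvilleB}
If a blow-up limit has $r(t)\ge c(1-t)$ for some $c>0$ and all $t\le0$, then $Q$ is constant.
\end{proposition}

\begin{proof}
Write $s=1-t$, and let $d$ be the distance from $x_0$ at time $t$.

\textbf{Step 1: A barrier.}
Fix $\eps>0$. By \eqref{eq:B1}, $e\le C/s$ and $|\nabla e|\le Cs^{-3/2}$. Hence, by \eqref{eq:B2}, a point with $e\ge\eps/s$ is the centre of a ball of radius $\sqrt s$ on which $\int e^2\ge c(\eps)>0$. There are at most $E/c(\eps)$ disjoint balls of this kind. So the part of a minimising geodesic $\gamma$ on which $e\ge\eps/s$ has length at most $C(\eps)\sqrt s$. If $\gamma$ has length $d$, then
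\[
 \int_\gamma e\le\frac{\eps d}s+\frac{C(\eps)}{\sqrt s}.
\]
Since $|\Rm|\le C/s$, the second variation formula gives $\int_\gamma\Ric(\gamma',\gamma')\le C/\sqrt s$; see \cite[Section~17]{Hamilton}. Choose $\eps$ small. By \eqref{eq:e} and Laplacian comparison,
\[
 \p_td\ge-\frac d{4s}-\frac C{\sqrt s},\qquad \Delta d\le\frac3d+\frac C{\sqrt s}.
\]
At cut points these inequalities are understood in the sense of upper barriers, which suffices for the maximum principle. It follows that $b=(d^2+s)^{1/2}$ satisfies $\Box b\ge-b/(4s)-C_2/\sqrt s$ for some $C_2\ge1$. Put $\beta=b/\sqrt s$. Then
\begin{equation}\label{eq:beta}
 \Box\beta\ge\frac1s\Bigl(\frac\beta4-C_2\Bigr),\qquad
 \Box\bigl(s^{1/4}(\beta-4C_2)\bigr)\ge0 .
\end{equation}

\textbf{Step 2: The supremum is approached near the base point.}
Let $u=F_I$, and let $\ell$ be its supremum on $M\times(-\infty,0]$. We claim that
\begin{equation}\label{eq:sup}
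 \limsup_{t\to-\infty}\ \sup_{\{\beta\le8C_2\}}u(\cdot,t)=\ell .
\end{equation}
Otherwise there are $\ell'<\ell$ and $t_*$ such that $u\le\ell'$ on $\{\beta\le8C_2,\ t\le t_*\}$. For $\eps>0$, the function $u-\eps(\beta+C_2\log s)$ is a subsolution on $\{\beta\ge8C_2\}$, by \eqref{eq:beta}. It tends to $-\infty$ as $\beta+s\to\infty$. By the maximum principle it is at most $\ell'$ for $t\le t_*$. Letting $\eps\to0$ gives $u\le\ell'$ for $t\le t_*$, and then for all $t$. This contradiction proves \eqref{eq:sup}.

\textbf{Step 3: Blow down.}
Choose times $t_n\to-\infty$ which realise \eqref{eq:sup}, and put $s_n=1-t_n$. By \eqref{eq:B1} and \eqref{eq:B2}, a subsequence of the flows $s_n^{-1}\uom(t_n+s_nt)$, $t\le0$, based at $x_0$, converges smoothly. On the limit we have $u\le\ell$, with equality at some point at time $0$. By the strong maximum principle $u\equiv\ell$, so $e\equiv0$ by \eqref{eq:F}. Hence there is $P\in\cK$ such that, for every $R>1$,
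\[
 \eps_n(R):=\sup_{\{\beta\le R\}}F_P(\cdot,t_n)\longrightarrow0 .
\]
Let $C_3=\sup F_P$. By \eqref{eq:beta}, the function
\[
 \eps_n(R)+\frac{C_3}R\Bigl(4C_2+(s/s_n)^{1/4}(\beta-4C_2)\Bigr)
\]
is a supersolution. It dominates $F_P$ at time $t_n$, and hence at all later times. At a fixed point of space-time, let $n\to\infty$ and then $R\to\infty$. We obtain $F_P=0$.
\end{proof}

\subsection{Global curvature bounds}

It remains to find a nontrivial blow-up limit to which one of the two Liouville theorems applies.

\begin{proposition}\label{prop:curvature}
Under \eqref{eq:hyp}, the function $K$ is bounded on $[0,T)$.
\end{proposition}

\begin{proof}
Suppose that $K$ is unbounded, so that $\inf\rho=0$.

\textbf{Step 1: Energy at large scales persists backwards in time.}
For $k>0$ define
\[
 \psi_k(x)=\int_0^x\min\{y,k\}\,dy,\qquad \cE(t,k)=\int_X\psi_k(e)\le\frac E2 .
\]
The function $\psi_k$ is convex, of class $C^{1,1}$, and nondecreasing in $k$. It satisfies $0\le\psi_k'\le k$ and $\frac12\min\{x,k\}^2\le\psi_k(x)\le kx$. By \eqref{eq:Q}, \eqref{eq:e} and an integration by parts,
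\begin{equation}\label{eq:persist}
 \p_t\cE(t,k)\le\int_X\bigl(\psi_k'(e)(\Delta e+Ce^2)+e\,\psi_k(e)\bigr)\le CEk .
\end{equation}

\textbf{Step 2: Extremal sequences.}
Set
\[
 m(\delta)=\limsup_{\rho(t)\to0}\cE\bigl(t,\delta/\rho(t)\bigr),\qquad m_*=\lim_{\delta\to0}m(\delta).
\]
The limit exists by monotonicity. Call a sequence $t_j$ \emph{extremal} if there are $k_j\ge1$ with
\[
 k_j\rho(t_j)\to0,\qquad \liminf_{j\to\infty}\cE(t_j,k_j)\ge m_* .
\]
Such sequences exist by a diagonal argument. By \eqref{eq:persist} and Lemma~\ref{lem:rho}(1), we have the following property.
\begin{enumerate}
\item[$(*)$] If $t_j$ is extremal and $0\le t_j-t_j'\le C'\rho(t_j)$ for a constant $C'$, then $t_j'$ is extremal, with the same $k_j$.
\end{enumerate}
In particular, Lemma~\ref{lem:rho}(2) gives an extremal sequence of active times.

We claim that every blow-up limit along an extremal sequence is tight. Fix $t\in(-a,0]$ and $\delta>0$, and put $t_j'=t_j+\rho_jt$. By $(*)$ and the definition of $m(\delta)$,
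\[
 \limsup_{j\to\infty}\int_X\bigl(\psi_{\delta/\rho(t_j')}(e)-\psi_{k_j}(e)\bigr)\Big|_{t_j'}\le m(\delta)-m_* .
\]
The integrand is nonnegative for large $j$. The integral is unchanged if we pass to $\uom^j$ and multiply both subscripts by $\rho_j$. The new subscripts tend to $\delta/r(t)$ and $0$. By smooth convergence on compact sets,
\[
 \frac12\int_M\min\{e,\delta/r(t)\}^2\le\int_M\psi_{\delta/r(t)}(e)\le m(\delta)-m_* ,
\]
which proves \eqref{eq:tight}.

\textbf{Step 3: Choice of the profile.}
Let $\cR$ be the set of profiles of extremal sequences of active times. It is nonempty. Its members are uniformly Lipschitz with $r(0)=1$, and a diagonal argument shows that it is closed under locally uniform convergence. Hence $\cR$ is compact. We claim that some $r\in\cR$ has one of the following properties:
\begin{enumerate}
\item[(a)] $r$ has a zero, or $r$ is bounded;
\item[(b)] $r(t)\ge c(1-t)$ for some $c>0$ and all $t\le0$.
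\end{enumerate}
Suppose that no member satisfies (a). By compactness, there are $L\ge1$ and $c'>0$ such that every $r\in\cR$ satisfies
\[
 \max_{[-L,0]}r>2,\qquad \min_{[-L,0]}r\ge c' .
\]
Let $r\in\cR$ be the profile of $t_j$, and let $\theta_1\in[-L,0)$ be the last time at which $r=2$. Then $r(\theta_1+\eps)<r(\theta_1)$ for all small $\eps>0$. By Lemma~\ref{lem:rho}(2), there are active times $t_j+\rho_j(\theta_1+o(1))$. They form an extremal sequence by $(*)$. Its profile $t\mapsto\frac12r(\theta_1+2t)$ therefore belongs to $\cR$.

Repeating this, we find $0=\theta_0>\theta_1>\theta_2>\cdots$ with
\[
 r(\theta_n)=2^n,\qquad \theta_n-\theta_{n+1}\le2^nL,\qquad r\ge2^nc'\ \text{ on }[\theta_{n+1},\theta_n].
\]
Since $r$ is Lipschitz, $\theta_n\to-\infty$. Also $|\theta_{n+1}|\le2^{n+1}L$. Thus $r$ satisfies (b), and the claim is proved.

\textbf{Step 4: The contradiction.}
Take an extremal sequence of active times whose profile satisfies (a) or (b). Choose $x_j$ at which $\Lambda(\cdot,t_j)$ is largest. Since $\rho_jK(t_j)=1$, the resulting blow-up limit has $\Lambda(x_0,0)=1$. It is tight by Step~2. In case (a), $r$ is bounded on $(-a,0]$ and Proposition~\ref{prop:LiouvilleA} applies. In case (b), Proposition~\ref{prop:LiouvilleB} applies. Hence $Q$ is constant, and $g(0)$ is flat by Proposition~\ref{prop:topology}(1). This gives $\Lambda(x_0,0)=0$, a contradiction.
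\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Step 1: Extension.}
By Proposition~\ref{prop:curvature}, $\Lambda$ is bounded on $X\times[0,T)$, and hence so are $|\Rm|$ and $e$. If $T<\infty$, then (L3) continues the Laplacian flow beyond $T$. By \cite[Section~2]{FY}, the continuation again comes from a hypersymplectic flow.

\textbf{Step 2: The Gram matrix converges.}
Let $T=\infty$. Acting by $SL(3,\R)$, we may assume that the time-independent matrix $\int_X\omega_i\wedge\omega_j=2\int_XQ_{ij}\,\mu$ is a multiple of the identity. Since $\tr Q\ge3$, the volume is bounded above. The lower bound for the volumes of balls then bounds the diameter. By (L2) and elliptic estimates, all covariant derivatives of $\Rm$ and $\uom$ are bounded uniformly in time. In particular, the Poincar\'e constants of $g(t)$ are bounded.

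Let $u=1+F_I$, and choose $q\ge1$ with $qc_0\ge1+\sup u$. By \eqref{eq:F},
\[
 \frac d{dt}\int_Xu^q\le\int_X(u-qc_0)\,e\,u^{q-1}\le-\int_Xe .
\]
So $\int_0^\infty\!\int_Xe\,dt<\infty$. The derivative bounds now imply that $e\to0$ uniformly.

The mean value $\overline Q$ of $Q$ is a multiple of $I$, and $\det Q=1$. Hence $|\overline Q-I|\le C|Q-\overline Q|$ at every point. It follows that $Q\to I$ uniformly, and that
\[
 \int_XF_I\le C\int_X|Q-\overline Q|^2\le C\int_Xe .
\]

\textbf{Step 3: Exponential convergence.}
For large $t$ we have $F_I\le c_0/2$, and therefore
\[
 \frac d{dt}\int_XF_I\le\int_X(F_I-c_0)\,e\le-\frac{c_0}2\int_Xe\le-c\int_XF_I .
\]
Thus $\|Q-I\|_2$ decays exponentially. By interpolation with the uniform derivative bounds, so does $\sup_X|\nabla^m(Q-I)|$ for every $m$. The torsion is linear in $dQ$, with coefficients whose derivatives are bounded. Hence all covariant derivatives of $\p_t\uom=d\underline\tau$ and of $\p_tg$ decay exponentially. Integrating in time, we see that the metrics are uniformly equivalent, and then inductively that $g(t)$ and $\uom(t)$ converge exponentially in every $C^k$ norm. The limit triple is closed, is cohomologous to $\uom(0)$, and has Gram matrix $I$.
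\end{proof}

\subsection{Proof of Corollary~\ref{cor:Ricci}}

\begin{proof}
\textbf{Step 1: The full curvature energy is bounded.}
Since $c_1=0$, we have $2\chi(X)+3\operatorname{sign}(X)=0$. Let $R_g$ be the scalar curvature. The Gauss--Bonnet and signature formulae give
\[
 \int_X\Bigl(2|W^+|^2+\frac{R_g^2}{24}\Bigr)=\frac12\int_X|\Ric^\circ|^2,\qquad
 \int_X|W^-|^2=\int_X|W^+|^2-12\pi^2\operatorname{sign}(X).
\]
Hence $\int_X|\Rm|^2$ is bounded on $[0,T)$.

\textbf{Step 2: The critical energy is bounded.}
Let $\omega$ be one of the $\omega_i$. It is harmonic, and it is uniformly bounded by Lemma~\ref{lem:C0}. The Weitzenb\"ock formula gives $|\nabla^*\nabla\omega|\le C|\Rm|$. Integrating by parts and commuting derivatives, we find
\[
 \int_X|\nabla^2\omega|^2\le C\int_X\bigl(|\Rm|^2+|\Rm||\nabla\omega|^2\bigr).
\]
Another integration by parts gives $\int_X|\nabla\omega|^4\le C\int_X|\omega||\nabla\omega|^2|\nabla^2\omega|$, so
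\[
 \int_X|\nabla\omega|^4\le C\int_X|\nabla^2\omega|^2 .
\]
Combining these with Young's inequality yields $\int_X|\nabla\omega|^4\le C\int_X|\Rm|^2$. By \eqref{eq:e}, $\int_Xe^2$ is bounded on $[0,T)$. Thus \eqref{eq:hyp} holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
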